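\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\bin}{bin}

\begin{document}

\title{Balancing Straight-Line Programs to Almost Optimal Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganardi, Je\.z and Lohrey proved that a string of length $n$ with a straight-line
program of size $m$ also has one of size $\Oh(m)$ and depth $\Oh(\log n)$.
We reduce the depth to $\lceil(1+\epsilon)\log_2 n\rceil$ with size $\Oh(m/\epsilon)$,
for every $0<\epsilon\le1$. The construction takes linear time for fixed $\epsilon$.
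In particular, size $\Oh(m\log n)$ suffices for depth $\lceil\log_2n\rceil+1$.
We show that the factor $1/\epsilon$ is optimal up to $(1/\epsilon)^{o(1)}$, so linear size
and depth $(1+o(1))\log_2n$ cannot always be achieved together.
We also prove that random access to grammar-compressed strings in space $\Oh(m)$ requires
time $\Omega(\log n)$, whatever data structure is used. This answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Size and depth of grammars}
A \emph{string straight-line program} (SSLP) is an acyclic context-free grammar with one rule
per variable, so that it describes a single string. In this paper every rule has the form
$X\to YZ$, where $Y$ and $Z$ are \emph{symbols}, that is, variables or terminals.
The \emph{size} of an SSLP is its number of variables. The \emph{depth} of a symbol is the height
of its derivation tree, terminals having depth $0$, and the depth of the SSLP is that of its
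start variable. Logarithms are binary unless a base is given.

An SSLP for a string of length $n\ge2$ has depth at least $\lceil\log n\rceil$.
Many algorithms on compressed strings walk down the derivation tree, and the depth is also the
number of parallel concatenation steps that build the string. It is therefore natural to ask how
much an SSLP must grow when its depth is pushed towards this minimum.

\medskip
\paragraph{Balancing to almost optimal depth}
Rytter~\cite{Ryt} and Charikar et al.~\cite{CLL} turn an SSLP of size $m$ into one of size
$\Oh(m\log n)$ and logarithmic depth. Rytter's AVL grammars have depth at most about $1.44\log n$.
The logarithmic factor in the size was later removed.

\begin{thm}[Ganardi, Je\.z and Lohrey~\cite{GJL}]\label{thm-gjl}
Every SSLP of size $m$ for a string of length $n$ can be converted in time $\Oh(m)$ into an
SSLP for the same string of size $\Oh(m)$ and depth $\Oh(\log n)$.
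\end{thm}

Ganardi~\cite{Gan} strengthened this so that every variable has depth logarithmic in its own
length. Extensions to run-length and more general grammars are given in~\cite{NOU,CLG}.
All these results bound the depth only up to a constant factor. Duyster and Kociumaka~\cite{DK}
construct grammars whose rules have $\Oh(\tau)$ symbols and shrink lengths by a factor $\tau$.
Making these rules binary yields a leading constant $1+\epsilon$, but multiplies the size by
$2^{\Oh(1/\epsilon)}$. Our main result achieves this constant at a cost linear in $1/\epsilon$.

\begin{thm}\label{thm-main}
Given an SSLP of size $m$ for a string of length $n$ and $0<\epsilon\le1$, one can construct in
time $m\cdot(2/\epsilon)^{\Oh(1)}$ an SSLP for the same string of size $\Oh(m/\epsilon)$ and depth
at most $\lceil(1+\epsilon)\log n\rceil$.
\end{thm}

The time bound refers to a RAM with words of $\Omega(\log n)$ bits. The hidden constants are
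absolute, so $\epsilon$ may depend on $n$. The choice $\epsilon=1/\log n$ gives the following.

\begin{cor}\label{cor-plusone}
A string of length $n$ with an SSLP of size $m$ has an SSLP of size $\Oh(m\log n)$ and depth at
most $\lceil\log n\rceil+1$.
\end{cor}

The term $+1$ cannot be dropped. The prefix of length $n=4^k$ of $(10^{2^k})^\infty$ has an SSLP
of size $\Oh(\log n)$. Depth $\log n$ forces a perfect derivation tree, and the $\sqrt n$ aligned
blocks of length $2^k$ are pairwise different.

One would most like to have size $\Oh(m)$ and depth $(1+o(1))\log n$ at once. This is impossible.
In fact, the exponent of $1/\epsilon$ in Theorem~\ref{thm-main} is optimal all the way down to
$\epsilon=1/\log n$.

\begin{thm}\label{thm-lower}
Let $\gamma>0$ and let $\epsilon>0$ be sufficiently small in terms of $\gamma$. For every
$n\ge2^{1/\epsilon}$ there is a binary string of length $n$ for which every SSLP of depth at most
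$\lceil(1+\epsilon)\log n\rceil$ is at least $(1/\epsilon)^{1-\gamma}$ times as large as a
smallest SSLP.
\end{thm}

Thus depth $\log n+\Oh(1)$ costs a factor $(\log n)^{1-o(1)}$ in the worst case.

\medskip
\paragraph{Random access}
A random access query asks for the letter at a given position. Bille et al.~\cite{BLR} answer it
in time $\Oh(\log n)$ with $\Oh(m)$ words, and so does a walk down a balanced SSLP.
Ganardi, Je\.z and Lohrey~\cite{GJL} asked whether time $\Oh(\log n/\log\log n)$ is possible in the
same space, which would match the lower bound of Verbin and Yu~\cite{VY}.
Duyster and Kociumaka~\cite{DK}, extending~\cite{BCPT}, obtain time $\Oh(\log n/\log\tau)$ with
$\Oh(\tau m)$ words for $2\le\tau\le n$. Their matching lower bound needs
$\tau\ge(\log n)^{\Omega(1)}$, and they single out time $o(\log n)$ in linear space as the most
important remaining question. We show that the trade-off is tight down to constant $\tau$.

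\begin{thm}\label{thm-access}
Fix $\theta>0$. Let $n$ be large, $n^\theta\le m\le n^{1-\theta}$ and $\tau\ge2$. Suppose that a
data structure stores every binary string of length $n$ that has an SSLP of size at most $m$ in
$\tau m$ cells of $\Oh(\log n)$ bits. If it answers every random access query correctly with
probability at least $2/3$ by reading at most $t$ cells, then $t=\Omega(\log n/\log\tau)$.
\end{thm}

So the question from~\cite{GJL} has a negative answer: in linear space, walking down a balanced
SSLP is asymptotically optimal in the worst case.

\medskip
\paragraph{Proof strategy}
For Theorem~\ref{thm-main} we first apply Theorem~\ref{thm-gjl}. We then place the letters on the
real line and cut intervals recursively into almost equal halves, in the spirit of Gilbert and
Moore~\cite{GM}. Cut points come from grids that look the same in all occurrences of a variable,
so many intervals can share a rule. As usual, an interval is charged to the lowest variable that
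contains it (see e.g.~\cite{CLL}). Two ideas keep the charge at $\Oh(1/\epsilon)$. First, the more
room an interval has below the maximal length for its depth, the coarser the grid on which it is
cut. Second, most of this room is passed on to the half that contains the highest boundary of the
old derivation tree. Heights close to $\log n$ have been studied for dynamic search
trees~\cite{AIKO,Fag}, where the cost is update time and there is no sharing to preserve.

For Theorem~\ref{thm-lower} we note that a very shallow SSLP cuts long factors into pieces of
almost equal length. We build a string in which a marker recurs at pseudorandom offsets, and show
by Fourier analysis that it then lands at many different positions within the pieces.

For Theorem~\ref{thm-access} we use many independent grammars, each enumerating the subsets of a
small set, as in~\cite{VY,DK}. Those reductions from set disjointness store one bit per rule.
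We store $\Theta(\log n)$ bits per rule, as the length of a run of zeros, so that random access
evaluates subset sums.

\section{Part I: Balancing to almost optimal depth}

In this part we prove Theorem~\ref{thm-main}. Let $\calG$ be the given SSLP and $S$ its start
variable. By Theorem~\ref{thm-gjl} we may assume that its depth is $h=\Oh(\log n)$.
We fix an integer $K\ge100$ of order $1/\epsilon$, to be chosen in Section~\ref{sec-proof}, and put
\[
\delta=1/K,\qquad\lambda=2-\delta .
\]

\subsection{A layout of the derivation tree and its grids}\label{sec-layout}

We first give every symbol $X$ a weight $\|X\|$. Terminals have weight $1$. For a rule $X\to YZ$
we set
\[
\|X\|=\lambda^{e}\|Y\|+\lambda^{f}\|Z\| .
\]
Here, if $\|Y\|\le\|Z\|$, then $f=0$ and $e\ge0$ is the least integer with
$\lambda^e\|Y\|\ge2\delta\|Z\|$. The other case is symmetric. Both summands are at least
$\delta\|X\|$, and $\|X\|\le(1+4\delta)(\|Y\|+\|Z\|)$. Hence
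\begin{equation}\label{eq-root}
\|S\|\le(1+4\delta)^hn .
\end{equation}

Next we define an infinite binary tree whose \emph{nodes} are half-open real intervals. The root
is $[0,\|S\|)$ and has label $S$. A node with label $X$, where $X\to YZ$, is divided in the ratio
$\lambda^e\|Y\|:\lambda^f\|Z\|$ into two nodes with labels $Y$ and $Z$. A node that has a terminal
label or no label is divided into two unlabelled halves. Let $b(v)$ be the point at which $v$ is
divided, and let $\mu(v)$ be the length of its shorter child. Then
\[
\mu(v)\ge\delta|v| .
\]
A node with label $X$ has length $\lambda^i\|X\|$ for an integer $i\ge0$. Therefore the subtrees
below two nodes with the same label differ only by a translation and a scaling by a power of
$\lambda$.

We put each letter of the string at the left end of its terminal node. Different letters are then
at distance at least $1$. The \emph{word} of a nonempty interval $I=[x,y)$ within the root is the
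sequence of letters in $I$. The \emph{host} of $I$ is the lowest node $v$ with $I\subseteq v$.
It satisfies $x<b(v)<y$.

For $W>0$ we define finite sets $G_W(v)$ of interior points of $v$, from the bottom up.
If $|v|\le W$ then $G_W(v)=\emptyset$. Otherwise take the union of the sets of the two children.
It cuts $v$ into gaps, one of which contains $b(v)$. We obtain $G_W(v)$ from the union by adding
$b(v)$ if and only if this gap is longer than $W$. The set of the root is the \emph{grid} $G_W$.

\begin{lem}\label{lem-grid}
For every $W>0$ the following hold.
\begin{enumerate}[(i)]
\item The points of $G_W$ in the interior of a node $v$ are exactly those of $G_W(v)$.
\item Every closed interval of length at least $W$ in the interior of the root contains a point
of $G_W$.
\item An interval of length $R$ contains at most $2R/W+2$ points of $G_W$.
\end{enumerate}
\end{lem}

\begin{proof}
A point $b(u)$ is interior to $v$ only if $u$ is $v$ or a descendant of $v$. This gives (i).
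By induction, all gaps of $G_W(v)$ in $v$ have length at most $W$, which gives (ii).
Let $p<p'<p''$ be consecutive points of $G_W$. When $p'$ was added, it lay in a gap longer than
$W$, and by (i) the interior of this gap contains no other point of $G_W$. So $p''-p>W$, and (iii)
follows.
\end{proof}

The grids need not be nested. For an integer $j$ we therefore let $\Gamma_j(v)$ consist of the two
ends of $v$ and of all sets $G_{\lambda^i}(v)$ with integers $i\ge j$. These sets are empty once
$\lambda^i\ge|v|$. If $\lambda^j\le|v|$, then by Lemma~\ref{lem-grid}(iii) the number of points of
$\Gamma_j(v)$ in an interval of length $R$ is
\begin{equation}\label{eq-gamma}
\Oh\bigl(R/\lambda^j+1+\log(|v|/\lambda^j)\bigr).
\end{equation}

\subsection{Cutting intervals}\label{sec-cut}

A \emph{task} is a pair $(I,d)$ of an interval $I=[x,y)$ and an integer \emph{budget} $d$ with
$|I|\le\lambda^d$. Its \emph{slack} $s$ and its \emph{level} $j$ are
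\[
s=2\lambda^{d-1}-|I|=(\lambda^d-|I|)+\delta\lambda^{d-1},
\qquad j=\lfloor\log_\lambda(s/12)\rfloor .
\]
Note that $\delta\lambda^{d-1}\le s<2\lambda^{d-1}$. A task is \emph{trivial} if its word has at
most one letter. A nontrivial task has $|I|>1$, hence $d\ge1$, and its host is labelled by a
variable.

We start with the task $([0,\|S\|),\lceil\log_\lambda\|S\|\rceil)$. Every nontrivial task $(I,d)$,
with host $v$, is cut into two subtasks as follows.
\begin{enumerate}[(a)]
\item If $[x,b(v))$ and $[b(v),y)$ both have length at most $\lambda^{d-1}$, we cut at $b(v)$.
Each part $J$ receives the budget $\lceil\log_\lambda|J|\rceil\le d-1$.
\item Otherwise exactly one of them is longer than $\lambda^{d-1}$, and $s<\lambda^{d-1}$.
Say it is the right one; the other case is symmetric. The points $z$ with
\[
s/4\le\lambda^{d-1}-(y-z)\le s/3
\]
form a closed interval of length $s/12\ge\lambda^j$ strictly between $b(v)$ and $y$. We cut at the
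leftmost such point that belongs to $G_{\lambda^j}$, which exists by Lemma~\ref{lem-grid}(ii).
By the definition of $s$,
\[
2s/3\le\lambda^{d-1}-(z-x)\le3s/4 .
\]
Both parts receive the budget $d-1$. The part $[x,z)$ contains $b(v)$.
\end{enumerate}
This yields a binary \emph{task tree} of height at most $\lceil\log_\lambda\|S\|\rceil$. From now
on, all tasks are tasks of this tree.

\begin{lem}\label{lem-task}
Let $(I,d)$ be a task with slack $s$, level $j$ and host $v$.
\begin{enumerate}[(i)]
\item We have $|I|\ge\lambda^d/4$.
\item Both endpoints of $I$ belong to $\Gamma_{j-2}(v)$.
\item If $I$ and $v$ have no common endpoint, then the task was created by rule (b), and one
endpoint of $I$ belongs to $G_{\lambda^i}(v)$ for some $j-2\le i\le j+3$.
\item We have $s\ge1.3^{\,r}\delta\lambda^{d-1}$, where
$r=\max\{0,\lfloor\log_\lambda\mu(v)\rfloor-d\}$.
\end{enumerate}
\end{lem}

\begin{proof}
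(i) The initial task and the tasks created by (a) have $|I|>\lambda^{d-1}$. If the task was
created by (b), its parent has slack $s'<\lambda^d$, and $|I|\ge\lambda^d-3s'/4$.

(ii) Consider a task with budget $d'$ and slack $s'$. Both of its parts have length at most
$\lambda^{d'-1}$, so each falls short of $\lambda^{d'-1}$ by at most $s'$. Hence both subtasks
have slack at most $s'+\delta\lambda^{d'-2}$. By iteration, all its descendants have slack at most
\[
s'+\delta\lambda^{d'-1}/(\lambda-1)\le3s' .
\]
Since $3\le\lambda^2$, every ancestor of $(I,d)$ has level at least $j-2$. So an endpoint of $I$
that stems from rule (b) lies in some $G_{\lambda^i}$ with $i\ge j-2$, and hence in
$\Gamma_{j-2}(v)$. Any other endpoint is an end of the root or stems from rule (a). In the latter
case it is $b(u)$ for a proper ancestor $u$ of $v$. In both cases it is not interior to $v$, so it
is an end of $v$.

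(iii) By the last argument, the task is neither initial nor created by (a). So it was created by
(b), and its parent has slack at most $4s\le\lambda^3s$. The level $i$ of the parent therefore
satisfies $j-2\le i\le j+3$, and the cut point lies in $G_{\lambda^i}$.

(iv) This is clear for $r=0$, so let $r\ge1$. An interval of length at most $\mu(v)$ with $b(v)$
in its interior has host $v$ and no endpoint in common with $v$. By (iii), a task with such an
interval was created by (b), so the budget of its parent is larger by exactly one.
Since $\lambda^{d+r}\le\mu(v)$, induction shows that for $1\le i\le r$ the $i$-th ancestor of
$(I,d)$ exists, has budget $d+i$ and host $v$, and is cut by (b). In each of these $r$ cuts we
follow the part that contains $b(v)$, and this part keeps at least $2/3$ of the slack. Thus
$s\ge(2/3)^r\delta\lambda^{d+r-1}$, and $2\lambda/3\ge1.3$.
\end{proof}

Let $(I,d)$ be a nontrivial task whose host has label $X$, left end $p$ and length
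$\lambda^i\|X\|$. Its \emph{type} is the triple
\[
\bigl(X,\ \lambda^{-i}(I-p),\ d-i\bigr).
\]
The grids inside a node and the rules (a) and (b) commute with translations and with scalings by
powers of $\lambda$. Hence tasks of the same type have the same word and are cut at corresponding
points. Their subtasks again have equal types, or are trivial with equal words.

\begin{prop}\label{prop-types}
For every variable $X$ there are $\Oh(1/\delta)$ types with first component $X$.
\end{prop}

\begin{proof}
We rescale all tasks in question to one host $v$ with label $X$. This preserves the conclusions of
Lemma~\ref{lem-task}. Put $\mu=\mu(v)$ and $\ell=\log(1/\delta)$.

Lemma~\ref{lem-task}(i) gives $\lambda^d\le4|v|\le4\mu/\delta$. Part (iv) and $s<2\lambda^{d-1}$
give $r=\Oh(\ell)$. So the budget $d$ takes $\Oh(\ell)$ values. For each $d$ the level $j$ takes
$\Oh(\ell)$ values, and always
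\begin{equation}\label{eq-mesh}
\delta^{\Oh(1)}|v|\le\lambda^j<|v| .
\end{equation}

Fix $d$ and $j$. Then $|I|=2\lambda^{d-1}-s$ lies in a fixed range of width $\Oh(\lambda^j)$.
If $I$ has an endpoint in common with $v$, there are $\Oh(\ell)$ choices for the other endpoint,
by Lemma~\ref{lem-task}(ii), \eqref{eq-gamma} and \eqref{eq-mesh}.

Now suppose that there is no common endpoint. The endpoint of $I$ in the shorter child of $v$ is
within distance $R_d=\min\{\mu,\lambda^d\}$ of $b(v)$. So each of the two endpoints lies in a fixed
range of width $R_d+\Oh(\lambda^j)$. One of them belongs to one of the six grids from
Lemma~\ref{lem-task}(iii). For the other one, \eqref{eq-gamma} leaves $\Oh(R_d/\lambda^j+\ell)$
choices. Once it is chosen, the first is confined to a range of width $\Oh(\lambda^j)$, which
leaves $\Oh(1)$ choices by Lemma~\ref{lem-grid}(iii).

So there are $\Oh(R_d/\lambda^j+\ell)$ types for the pair $(d,j)$. The terms $\ell$ add up to
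$\Oh(\ell^3)\le\Oh(1/\delta)$. For fixed $d$, the terms $R_d/\lambda^j$ form a geometric series,
whose sum is
\[
\Oh\Bigl(\frac1\delta\cdot\frac{\min\{\mu/\lambda^d,1\}}{1.3^{\,r}}\Bigr)
\]
by Lemma~\ref{lem-task}(iv). The second fraction decays geometrically as $d$ moves away from
$\log_\lambda\mu$ in either direction. Its sum over all $d$ is therefore $\Oh(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

The new SSLP $\calH$ has one variable for each type. Its right-hand side lists the two subtasks,
where a nontrivial subtask is represented by its type and a trivial one by its word. Rules of
length one are then eliminated. The type of the initial task derives the given string, and $\calH$
has size $\Oh(m/\delta)$ by Proposition~\ref{prop-types}. Its depth is at most
$\lceil\log_\lambda\|S\|\rceil$, and by \eqref{eq-root}
\[
\log_\lambda\|S\|\le\frac{\log n+h\log(1+4\delta)}{\log(2-\delta)}\le(1+\Oh(\delta))\log n .
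\]
For $K=\lceil C/\epsilon\rceil$ with a large absolute constant $C$, this is at most
$(1+\epsilon)\log n$.

It remains to bound the running time. We compute exactly. All numbers are rationals of absolute
value $n^{\Oh(1)}$ with a common denominator $(6K(2K-1))^{\Oh(\log(nK))}$, so an arithmetic
operation takes time $K^{\Oh(1)}$. We tabulate the $\Oh(\log(nK))$ relevant powers of $\lambda$;
note that $\log n\le m$. If we store $\lfloor\log_\lambda\|X\|\rfloor$ with each weight, then each
weight takes $K^{\Oh(1)}$ time.

We explore the types starting from the initial one, and keep for each variable a list of the types
found so far. To process a type with host $v$ and level $j$, we expand $v$ and all its descendants
that are longer than $\lambda^{j-2}$. The leaves of the resulting tree are disjoint and have length
at least $\delta\lambda^{j-2}$, so by \eqref{eq-mesh} there are $K^{\Oh(1)}$ of them. This tree
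determines $G_{\lambda^j}(v)$ and the cut point. By Lemma~\ref{lem-task}(ii), both parts are unions
of its leaves. So their hosts, their budgets and the lengths of their words can be read off, using
the precomputed string lengths of the variables. Each type thus takes time $K^{\Oh(1)}$, and the
total is $mK^{\Oh(1)}$. \qed

\section{Part II: Limits of balancing}

Sections~\ref{sec-strings}--\ref{sec-proof-lower} prove Theorem~\ref{thm-lower}.
Sections~\ref{sec-subset} and~\ref{sec-proof-access} prove Theorem~\ref{thm-access} and can be read
independently. Positions in strings are counted from $0$.

\subsection{Strings with pseudorandom offsets}\label{sec-strings}

Fix an integer $k\ge4$. Until the end of Section~\ref{sec-proof-lower}, hidden constants may depend
on $k$. Let $\Lambda$ be a sufficiently large power of two, and put $D=\Lambda/2$ and
$N=\Lambda^{k+1}$. We write $\ee(z)=\exp(2\pi\mathrm{i}z)$. The next lemma is a variant of the
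standard fact that random sets have small Fourier coefficients (cf.~\cite{AR}).

\begin{lem}\label{lem-offsets}
There are integers $\alpha_0,\dots,\alpha_{D-1}$ with $2xN\le\alpha_x<(2x+1)N$ such that
$f(\xi)=\frac1D\sum_x\ee(\xi\alpha_x)$ satisfies $|f(\xi)|^2=\Oh(\log\Lambda/\Lambda)$ for all real
$\xi$ with $1/(2\Lambda^k)\le|\xi|\le1/2$.
\end{lem}

\begin{proof}
Choose the $\alpha_x$ independently and uniformly. For $\xi$ in the given range, summing a geometric
series gives $|\E f(\xi)|\le1/(2N|\xi|)\le1/\Lambda$. Take a net of $\Oh(\Lambda^{k+3})$ points of
the range with spacing at most $\Lambda^{-k-3}$. By Hoeffding's inequality and a union bound, with
positive probability $|f-\E f|=\Oh(\sqrt{\log\Lambda/\Lambda})$ on the whole net. The claim follows
because $|f'|\le2\pi\Lambda^{k+2}$.
\end{proof}

Let $P_0=0^{N/2}\,1\,0^{N/2-1}$. For $1\le t\le k$, let $P_t$ be the string of length $\Lambda^tN$
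that has a copy of $P_{t-1}$ at each of the positions $\Lambda^{t-1}\alpha_x$ and zeros elsewhere.
These $D$ copies are disjoint and fit into $P_t$. Let $\sigma$ be the morphism with
$\sigma(c)=P_k\,c$ for $c\in\{0,1\}$, and put
\[
Q=\Lambda^{2k+1}+1,\qquad A_j=\sigma^j(0),\qquad B_j=\sigma^j(1).
\]
The strings $A_j$ and $B_j$ have length $Q^j$ and differ exactly in the last letter.

\subsection{Factorizations into pieces of almost equal length}

In this section we fix $j\ge0$ and measure lengths in units of $Q^j$ letters, so that factors of a
string become half-open real intervals. Fix a real number $\mu$ with $\Lambda^k\le\mu<2\Lambda^k$.
The \emph{deficit} of a piece of length $\ell\le\mu$ is $\mu-\ell$.

\begin{prop}\label{prop-pieces}
Suppose that a string containing $\sigma^j(P_k)$ is factorized into pieces of length at most $\mu$
whose deficits sum to at most $D^k/(2k+2)$. Then the pieces of length at least $\mu-1$ include
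$\Omega(\Lambda^{k-1}/\log^k\Lambda)$ different strings.
\end{prop}

\begin{proof}
For a point $p$, let $\varphi(p)$ be its distance from the left end of the piece that contains it.
For $p\le p'$ we have
\begin{equation}\label{eq-phase}
\varphi(p')\equiv\varphi(p)+(p'-p)+\Delta(p,p')\pmod\mu,
\end{equation}
where $\Delta(p,p')$ is the total deficit of the pieces with right end in $(p,p']$.

Let $p_k$ be the left end of an occurrence of $\sigma^j(P_k)$. Choose $x_k,\dots,x_1$ independently
and uniformly from $\{0,\dots,D-1\}$, and set $p_{t-1}=p_t+\Lambda^{t-1}\alpha_{x_t}$. Then
$C_t=[p_t,p_t+\Lambda^tN)$ is uniformly distributed over $D^{k-t}$ disjoint occurrences of
$\sigma^j(P_t)$. Call $C_t$ \emph{good} if $\Delta(p_t,p_t+\Lambda^tN)\le\Lambda^t$. By Markov's
inequality this fails with probability at most $1/(2k+2)$. Let $E_t$ be the event that
$C_k,\dots,C_t$ are all good. It depends only on $x_k,\dots,x_{t+1}$, and $\Pr[E_0]\ge1/2$.

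We measure collisions of $\varphi$ with the Poisson kernel
\[
K_t(z)=\sum_{i\in\mathbb Z}\frac1{1+((z+i\mu)/\Lambda^t)^2}
=\sum_{h\in\mathbb Z}c_{t,h}\,\ee(hz/\mu),\qquad
c_{t,h}=\frac{\pi\Lambda^t}{\mu}\,e^{-2\pi|h|\Lambda^t/\mu}.
\]
The first expression shows that $K_{t-1}\le K_t$, and that $K_t(z+z')\le3K_t(z)$ for
$|z'|\le\Lambda^t$. Take a second, independent run of the experiment, marked by primes, and put
\[
\kappa_t=\E\bigl[1_{E_t}1_{E'_t}K_t(\varphi(p_t)-\varphi(p'_t))\bigr]
=\sum_hc_{t,h}|\nu_t(h)|^2,
\]
where $\nu_t(h)=\E[1_{E_t}\ee(h\varphi(p_t)/\mu)]$.

We first bound $\kappa_0$ from above. Let $1\le t\le k$. On $E_t$ we have
$0\le\Delta(p_t,p_{t-1})\le\Lambda^t$. Moreover $E_{t-1}\subseteq E_t$, and $x_t$ is independent of
$(E_t,p_t)$. So \eqref{eq-phase} gives
\begin{align*}
\kappa_{t-1}
&\le3\,\E\bigl[1_{E_t}1_{E'_t}K_t\bigl(\varphi(p_t)-\varphi(p'_t)
+\Lambda^{t-1}(\alpha_{x_t}-\alpha_{x'_t})\bigr)\bigr]\\
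&=3\sum_hc_{t,h}|\nu_t(h)|^2\,|f(h\Lambda^{t-1}/\mu)|^2 .
\end{align*}
The term $h=0$ is $\Oh(\Lambda^{t-k})$. By Lemma~\ref{lem-offsets}, the terms with
$1\le|h|\le\mu/(2\Lambda^{t-1})$ contribute $\Oh(\kappa_t\log\Lambda/\Lambda)$. With
$y=2\pi\Lambda^t/\mu\le2\pi$, the remaining coefficients $c_{t,h}$ sum to at most
$e^{-\pi\Lambda}\,y/(1-e^{-y})=\Oh(e^{-\pi\Lambda})$. Hence
\[
\kappa_{t-1}=\Oh\bigl(\Lambda^{t-k}+\kappa_t\log\Lambda/\Lambda\bigr).
\]
Since $\kappa_k=\Oh(1)$, downward induction gives
$\kappa_t=\Oh(\Lambda^{t+1-k}\log^{k-t}\Lambda)$. In particular,
\begin{equation}\label{eq-kappa}
\kappa_0=\Oh(\Lambda^{1-k}\log^k\Lambda).
\end{equation}

We now bound $\kappa_0$ from below. The string in $C_0$ differs from $A_j^N$ in a single letter,
the last letter of the block $B_j$. Let $q$ be the left end of this letter; the difference $q-p_0$
is a constant. Call the piece containing $q$ the \emph{marked piece}. It lies inside $C_0$ because
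$\mu<N/2-1$. So on $E_0$ its length is at least $\mu-1$.

Suppose that $E_0$ and $E'_0$ hold and that the two marked pieces are equal as strings. We claim
that $|\varphi(q)-\varphi(q')|\le1$. If, say, $\varphi(q)>\varphi(q')+1$, then the first piece
contains the whole block $B_j$ that ends with its marked letter. The corresponding part of the
second piece avoids $q'$, so it is a cyclic shift of $A_j$. This is impossible, since $B_j$ has more
ones than $A_j$. By the claim and \eqref{eq-phase}, $\varphi(p_0)-\varphi(p'_0)$ is within distance
$2$ of a multiple of $\mu$, and there $K_0\ge1/5$.

If the marked piece takes $M$ different values on $E_0$, then by Cauchy--Schwarz the situation of
the last paragraph has probability at least $\Pr[E_0]^2/M$. So $\kappa_0\ge1/(20M)$, and
\eqref{eq-kappa} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-lower}}\label{sec-proof-lower}

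Choose $k$ with $5/(k+2)\le\gamma$, and let $\Lambda$ be the largest power of two with
$\Lambda^{k+2}\le1/\epsilon$. Put $J=\lfloor\log_Qn\rfloor$. For small $\epsilon$, both $\Lambda$
and $J$ are large. Let $w$ be the prefix of length $n$ of $A_{J+1}$. Given $A_j$ and $B_j$, we
obtain $A_{j+1}$ and $B_{j+1}$ with $\Oh(\Lambda\log\Lambda)$ rules, by following the definition of
$P_0,\dots,P_k$ and producing each run by repeated squaring. Taking a prefix at most doubles the
size. So $w$ has an SSLP of size $\Oh(J\Lambda\log\Lambda)$.

Let $\calH$ be an SSLP for $w$ without unused variables and of depth
$h\le\lceil(1+\epsilon)\log n\rceil\le(1+2\epsilon)\log n$. Let $F(d)$ be the maximal number of
letters derived from a symbol of depth at most $d$. Then $F(0)=1$, $F(h)=n$ and $F(d+1)\le2F(d)$.
So the \emph{losses} $\log(2F(d)/F(d+1))$ for $0\le d<h$ are nonnegative and sum to
$h-\log n\le2\epsilon\log n$.

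For $0\le j<J$ let $d_j$ be minimal with $F(d_j)\ge\Lambda^kQ^j$. Then $\mu_j=F(d_j)/Q^j$ lies in
$[\Lambda^k,2\Lambda^k)$. Let $R=\log(8N)$. Since $F(d_{j+1})/F(d_j)>Q/2\ge2^R$, we have
$d_{j+1}\ge d_j+R$. So the $J-1$ ranges $[d_j,d_j+R)$ with $j\le J-2$ are disjoint subsets of
$[0,h)$. At least half of them have total loss at most
\[
\eta=\frac{4\epsilon\log n}{J-1}=\Oh(\epsilon\log\Lambda).
\]

Fix such a $j$. Some symbol $Y$ of depth at most $d_j+R$ derives at least
$2^{R-\eta}F(d_j)\ge(1-\eta)2^RF(d_j)\ge2Q^{j+1}$ letters. Its string therefore contains a whole
block $A_{j+1}$ or $B_{j+1}$, and hence $\sigma^j(P_k)$. Expanding $Y$ for $R$ steps factorizes this
string into at most $2^R$ pieces, each derived from a symbol of depth at most $d_j$. In units of
$Q^j$, the pieces have length at most $\mu_j$, and their total deficit is at most
\[
\eta\,2^R\mu_j=\Oh(\epsilon\Lambda^{2k+1}\log\Lambda)=\Oh(\Lambda^{k-1}\log\Lambda).
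\]
For large $\Lambda$ this is below $D^k/(2k+2)$. By Proposition~\ref{prop-pieces}, $\calH$ has
$\Omega(\Lambda^{k-1}/\log^k\Lambda)$ variables that derive more than $Q^j$ and fewer than $Q^{j+1}$
letters.

These sets of variables are disjoint for different $j$, so $\calH$ has size
$\Omega(J\Lambda^{k-1}/\log^k\Lambda)$. The ratio to the size of a smallest SSLP is
$\Omega(\Lambda^{k-2}/\log^{k+1}\Lambda)$. For large $\Lambda$ it exceeds
$(2\Lambda)^{k-3}\ge(1/\epsilon)^{(k-3)/(k+2)}\ge(1/\epsilon)^{1-\gamma}$. \qed

\subsection{From subset sums to random access}\label{sec-subset}

We start afresh with notation. Let $\theta,n,m$ be as in Theorem~\ref{thm-access}, and put
\[
L=\lfloor\tfrac\theta4\log n\rfloor,\qquad N=\lfloor m/(10L)\rfloor .
\]
Fix a prime $q$ with $2^{L-1}<q\le2^L$. For $s\in\F_q=\{0,\dots,q-1\}$ let $\bin(s)\in\F_2^L$ be its
binary representation. For $v\in\F_q^L$ and $x,y\in\{0,1\}^L$ define the bit
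\[
g(v,x,y)=\bigl\langle y,\bin(\langle x,v\rangle)\bigr\rangle,
\]
where the inner of the two products is over $\F_q$ and the outer one is over $\F_2$.

\begin{lem}\label{lem-encode}
For every $a=(a_1,\dots,a_N)\in(\F_q^L)^N$ there is a binary string of length $n$, with an SSLP of
size at most $m$, in which each bit $g(a_i,x,y)$ appears at a position that depends only on $i$, $x$
and $y$.
\end{lem}

\begin{proof}
We also read $y$ as a number below $2^L$. Let $T$ be the string of length $2^LLq$ that has the bit
$\langle y,\bin(s\bmod q)\rangle$ at position $yLq+s$, for $0\le s<Lq$. Put $X_{i,0}=T$ and
\[
X_{i,j}=0^q\,X_{i,j-1}\;0^{q-a_{ij}}\,X_{i,j-1}\,0^{a_{ij}}\qquad(1\le j\le L).
\]
The length $\ell_j=2(\ell_{j-1}+q)$ of $X_{i,j}$ does not depend on $a$. Descend from $X_{i,L}$,
choosing the first copy of $X_{i,j-1}$ if $x_j=0$ and the second if $x_j=1$. We reach a copy of $T$
that starts at position $p(x)-\sum_jx_ja_{ij}$, where $p(x)=\sum_j(q+x_j(\ell_{j-1}+q))$. Since
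$0\le\sum_jx_ja_{ij}<Lq$, position $p(x)+yLq$ of $X_{i,L}$ holds $g(a_i,x,y)$.

The string $X_{1,L}\cdots X_{N,L}$ has length $\Oh(NL8^L)=o(n)$, and we pad it with zeros to length
$n$. The string $T$, the runs $0^1,\dots,0^q$ and the padding need $\Oh(L4^L+\log n)=o(m)$ rules.
Everything else needs at most $5NL\le m/2$ rules.
\end{proof}

We next show that limited information about $v$ predicts very few of the bits $g(v,x,y)$. The
argument resembles the entropy proof of Chang's lemma~\cite{IMR}. We write $H$ for Shannon entropy
and $I$ for mutual information.

\begin{lem}\label{lem-predict}
Let $L\ge200$, and let $V$ be a random vector in $\F_q^L$ with $H(V)\ge L\log q-L^2/400$. Call
$(x,y)$ \emph{predictable} if $g(V,x,y)$ takes some value with probability more than $0.6$. Then the
fraction of predictable pairs is at most $2^{1-L/2}$.
\end{lem}

\begin{proof}
Let $\F$ be a finite field, and let $U$ be a random vector in $\F^L$ with
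$H(U)\ge L\log|\F|-\Delta$. For $\beta>0$, the vectors $\xi$ with
$H(\langle\xi,U\rangle)\le\log|\F|-\beta$ span a space of dimension at most $\Delta/\beta$. To see
this, extend a maximal independent set of them to a basis and use subadditivity of entropy.
Moreover, a subspace of dimension $d$ projects injectively onto some $d$ coordinates, so it contains
at most $2^d$ vectors from $\{0,1\}^L$.

Apply this to $V$ with $\beta=L/200$. For all but $2^{L/2}$ vectors $x$, the vector
$U=\bin(\langle x,V\rangle)\in\F_2^L$ has entropy at least $\log q-L/200\ge L-L/100$. A predictable
bit has entropy below $1-1/50$. Applying the same fact to $U$ with $\beta=1/50$ shows that each such
$x$ belongs to at most $2^{L/2}$ predictable pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-access}}\label{sec-proof-access}

We run $N$ queries in parallel, following P\u{a}tra\c{s}cu and Thorup~\cite{PT}. As in cell
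sampling~\cite{PTW,Lar} and in the certificates of Wang and Yin~\cite{WY}, we describe all the cells
they read by one unordered set.

Let $\omega=\Oh(\log n)$ be the number of bits per cell. Clearly $t\ge1$, and we may assume $t<L$.
Choose $a$ and pairs $z_i=(x_i,y_i)$ for $1\le i\le N$ independently and uniformly. Store the string
from Lemma~\ref{lem-encode} and ask the $N$ queries for the bits $g(a_i,z_i)$. By averaging, we can
fix all random bits of the data structure so that the expected fraction of correct answers is at
least $2/3$.

Let $Z$ be the set of all cells read by these queries, together with their contents. There are
$\tau m\le20\tau NL$ cells, of which at most $tN$ are read. So the set of addresses has at most
$2^{uN}$ possible values, where
\[
u=t\log(20e\tau L/t).
\]
Hence $H(Z)\le(u+t\omega)N$ and $H(Z\mid a)\le uN$. Since all $a_i$ and $z_i$ are independent,
\begin{equation}\label{eq-info}
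\sum_iI(a_i;Z)\le(u+t\omega)N,\qquad
\sum_iI(z_i;Z)\le I(z_1,\dots,z_N;Z\mid a)\le uN .
\end{equation}

The variable $Z$ takes a given value if and only if the memory agrees with that value and the
queries, simulated on that value, read exactly its cells. The first condition concerns only $a$ and
the second only $z_1,\dots,z_N$. So given $Z$, the input $a$ is independent of the queries. Also,
the answer to the $i$-th query is a function of $i$, $Z$ and $z_i$.

Put $\zeta=10^{-4}$, and suppose that $u\le\zeta L$ and $u+t\omega\le\zeta L^2$. Choose $i$
uniformly. Call a value of $(i,Z)$ \emph{regular} if the conditional distribution of $a_i$ has
entropy at least $L\log q-L^2/400$. By \eqref{eq-info} and Markov's inequality, $(i,Z)$ is regular
except with probability $400\zeta$. Let $p$ be the probability that $(i,Z)$ is regular and $z_i$ is
predictable for this conditional distribution. Then \eqref{eq-info} and Lemma~\ref{lem-predict} give
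\[
2L-\zeta L\le H(z_i\mid i,Z)\le1+2L-p\,(L/2-1),
\]
so $p\le3\zeta$ for large $n$. For all remaining values of $(i,Z,z_i)$, the answer is correct with
conditional probability at most $0.6$. The overall success probability is thus at most
$0.6+403\zeta<2/3$, a contradiction.

Therefore $t\omega>\zeta(L^2-L)$ or $u>\zeta L$. In the first case $t=\Omega(\log n)$. In the second
case $\rho=t/L$ satisfies
\[
\rho\log(20e\tau)+\rho\log(1/\rho)>\zeta .
\]
One of the two summands exceeds $\zeta/2$, so $\rho=\Omega(1/\log\tau)$ or $\rho=\Omega(1)$. In all
cases $t=\Omega(\log n/\log\tau)$. \qed

\section{Open problems}

Theorems~\ref{thm-main} and~\ref{thm-lower} determine the exponent of $1/\epsilon$ in the size
increase, but leave a factor $(1/\epsilon)^{o(1)}$ undecided. We do not know whether size
$o(m/\epsilon)$ is possible as $\epsilon\to0$. Our results also concern only strings. The best
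leading constants for the top dags and forest straight-line programs balanced in~\cite{GJL} remain
to be found.

Theorem~\ref{thm-access} does not cover $m=n^{o(1)}$ or $m=n^{1-o(1)}$. Its proof stores information
in the lengths of variables. It therefore leaves open the variant from~\cite{DK} in which all these
lengths are powers of two.

\end{document}
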